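\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{bbm}

\newcommand{\rr}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
\newcommand{\one}{\mathbbm 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}

\begin{document}

\title[Two-sided bounds for Haar projections]{Two-sided bounds for Haar projections and multipliers: Arbitrary index sets}
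\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the norm of every Haar projection and every Haar multiplier on those Triebel-Lizorkin spaces $F^s_{p,q}(\rr)$ with $1<p,q<\infty$, $-1/p'<s<1/p$, in which the Haar basis is conditional. For $1/q<s<1/p$ the projection onto a set $E$ of Haar functions has norm comparable to the power $s-1/q$ of the Carleson constant of the boundary of $E$ in the dyadic tree. The endpoint $s=1/q$ and the dual range are included. We also prove that the Haar basis is quasi-greedy in these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p,q<\infty$. By results of Triebel \cite{Tr10} and of Seeger and Ullrich \cite{SU1}, the Haar system is an unconditional basis of $F^s_{p,q}=F^s_{p,q}(\rr)$ exactly when
\[
\max\{-1/p',-1/q'\}<s<\min\{1/p,1/q\}.
\]
Garrig\'os, Seeger and Ullrich \cite{GSU1} showed that, suitably enumerated, it remains a Schauder basis for $-1/p'<s<1/p$. Thus it is a conditional basis in the two ranges $1/q\le s<1/p$ and $-1/p'<s\le -1/q'$. We ask which Haar projections are bounded there, and what their norms are.

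For $j\ge0$ let $\cD_j$ consist of the intervals $I_{j,\mu}=[2^{-j}\mu,2^{-j}(\mu+1))$, $\mu\in\bbZ$, and let $\cD=\bigcup_{j\ge 0}\cD_j$. For $I=I_{j,\mu}$ the Haar function $h_I=h_{j,\mu}$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Together with $h_{-1,\mu}=\one_{[\mu,\mu+1)}$ these functions form the Haar system $\sH$. For a bounded function $m:\sH\to\mathbb C$ the multiplier $T_m$ is defined by $T_mh=m(h)h$; it is bounded on $L^r$ for $1<r<\infty$. We write $m(I)=m(h_I)$, and $P_E=T_{\one_E}$ for $E\subset\sH$.

The following explicit lower bound is the main result of \cite{SU2}.

\begin{thm}[\cite{SU2}]
Let $1<p<q<\infty$ and $1/q<s<1/p$. Let $R$ be sufficiently large, let $A\subset\bbN$ be a sufficiently large finite $R$-separated set, and let $E=\{h_{j,\mu}:j\in A,\ 0\le\mu<2^j\}$. Then
\[
\|P_E\|_{F^s_{p,q}\to F^s_{p,q}}\gc(\#A)^{s-1/q}.
\]
The dual statement holds for $1<q<p<\infty$, $-1/p'<s<-1/q'$.
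\end{thm}

By the upper bounds in \cite{SU1} this is the worst possible growth for sets with $\#A$ frequencies. These results do not determine the norm of a given $P_E$. Seeger and Ullrich \cite[\S7]{SU2} asked for the right condition on a general multiplier $m$. The closest subsequent result is in \cite{GSU3}: a multiplier which depends only on $j$ is bounded for $1/q\le s<1/p$ if it has finite $u$-variation for some $u$ with $1/u>s-1/q$. The case $1/u=s-1/q$ was left open there.

We give a necessary and sufficient condition for all $m$. We work in the range
\begin{equation}\label{range}
\tfrac12<p<q\le\infty,\qquad \max\{0,\tfrac1p-1\}<s<\min\{1,\tfrac1p\},\qquad \gamma:=s-\tfrac1q\ge0 .
\end{equation}
This forces $q>1$, and for $1<p,q<\infty$ it is the range $1/q\le s<1/p$. Here $F^s_{p,q}\subset L^r$ for some $1<r<\infty$, so $T_m$ is defined on $F^s_{p,q}$. We denote its operator (quasi-)norm by $\|T_m\|\in[0,\infty]$. Implicit constants depend only on $p,q,s$.

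Since $T_m$ is its own transpose, duality (see \cite[\S2.3]{SU1}) gives
\[
\|T_m\|_{F^s_{p,q}\to F^s_{p,q}}\approx\|T_m\|_{F^{-s}_{p',q'}\to F^{-s}_{p',q'}},\qquad 1<p,q<\infty .
\]
Hence \emph{Theorems \ref{projthm} and \ref{multthm} and Corollary \ref{freqcor} also cover the range $1<q<p<\infty$, $-1/p'<s\le-1/q'$}, with $(p',q',-s)$ in place of $(p,q,s)$ in their conditions and bounds.

The Carleson norm of a function $w:\cD\to[0,\infty)$ is
\[
\|w\|_\cC=\sup_{J\in\cD}\frac1{|J|}\sum_{I\in\cD,\ I\subset J}w(I)|I| .
\]
The \emph{boundary} $\partial E$ of a set $E\subset \sH$ consists of all $I\in\cD$ which have a dyadic child $I'$ such that exactly one of $h_I$, $h_{I'}$ belongs to $E$. Put
\[
\kappa(E)=1+\|\one_{\partial E}\|_\cC .
\]

\begin{theorem}\label{projthm}
Assume \eqref{range} and let $E\subset\sH$ be nonempty. Then $P_E$ is bounded on $F^s_{p,q}$ if and only if $\kappa(E)<\infty$. More precisely:

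(i) If $s>1/q$, then $\|P_E\|\approx\kappa(E)^{s-1/q}$.

(ii) If $s=1/q$, then $\big(\log(1+\kappa(E))\big)^{1/q}\lc\|P_E\|\lc\log(1+\kappa(E))$.
\end{theorem}

In particular, the class of bounded Haar projections does not depend on $p,q,s$ in these ranges. Let $E=\{h_{j,\mu}:j\in A,\ 0\le\mu<2^j\}$ with an arbitrary finite set $A\ne\emptyset$. Then $\kappa(E)$ is comparable to the number of maximal runs of consecutive integers in $A$, so (i) contains the theorem quoted above.

The exact order of $\|P_E\|$ in (ii) is given by our result on multipliers. For $I\in\cD$ with center $x_I$, and $n\ge1$, let
\[
I_n^+=[x_I,\,x_I+2^{-n}|I|),\qquad I_n^-=[x_I-2^{-n}|I|,\,x_I),
\]
and let $I_0^\pm=I$. We measure the oscillation of $m$ along these two chains by
\begin{gather*}
\overline m_n(I)=\tfrac12\big(m(I_n^+)+m(I_n^-)\big),\qquad n\ge 0,\\
\sigma_n(I)=|\overline m_n(I)-\overline m_{n-1}(I)|+|m(I_n^+)-m(I_n^-)|,\qquad n\ge1 .
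\end{gather*}

\begin{theorem}\label{multthm}
Assume \eqref{range} and let $m:\sH\to\mathbb C$ be bounded.

(i) If $\gamma>0$, then
\[
\|T_m\|\approx\|m\|_\infty+\big\|\Lambda^{1/\gamma}\big\|_\cC^{\gamma},
\quad\text{where }\
\Lambda(I)=\Big(\sum_{n\ge1}\big(2^{-n\gamma}\sigma_n(I)\big)^{q'}\Big)^{1/q'}.
\]

(ii) If $\gamma=0$, then
\[
\|T_m\|\approx\|m\|_\infty+\inf\big\{\la>0:\|w_\la\|_\cC\le1\big\},
\]
where
\[
w_\la(I)=\sup_{r\ge1}2^{-r-(\la/S_r(I))^q},\qquad S_r(I)=\Big(\sum_{n=1}^r\sigma_n(I)^{q'}\Big)^{1/q'},
\]
and terms with $S_r(I)=0$ are read as $0$. The bound $1$ in the infimum may be replaced by any fixed $C_0\ge1$, with constants then depending on $C_0$.
\end{theorem}

These conditions simplify when the frequency alone matters. Let $b=(b_j)_{j\in\bbZ}$ vanish for $j<0$. If $\gamma>0$, put $\|b\|_Y=\|b\|_{\ell^{1/\gamma}}$. If $\gamma=0$, let $\|b\|_Y$ be the infimum of all $B>0$ such that
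\begin{equation}\label{Ydef}
\#\Big\{i\in\bbZ:\Big(\sum_{i\le j<i+N}|b_j|^{q'}\Big)^{1/q'}>BN^{-1/q}\Big\}<2^{N-1}\quad\text{for all }N\ge1 .
\end{equation}

\begin{corollary}\label{freqcor}
Assume \eqref{range}.

(i) If $m(h_{j,\mu})=m_j$ for all $j,\mu$, then
\[
\|T_m\|\approx\|m\|_\infty+\|(m_j-m_{j-1})_{j\ge1}\|_Y .
\]

(ii) For nonempty $A\subset\bbN\cup\{0\}$ let $E_A=\{h_{j,\mu}:j\in A,\ 0\le\mu<2^j,\ \mu\text{ even}\}$. Then
\[
\|P_{E_A}\|\approx\sup\big\{\|P_E\|:E\subset\{h_{j,\mu}:j\in A,\ \mu\in\bbZ\}\big\}\approx\|\one_A\|_Y .
\]
\end{corollary}

Part (i) settles the case $1/u=s-1/q$ left open in \cite{GSU3}, and shows that only consecutive differences count. For example, $m_j=\sin\log(j+2)$ is a bounded multiplier for $\gamma>0$, although its $u$-variation is infinite for every $u<\infty$. Part (ii) gives one explicit extremal projection for every frequency set, without separation and including $s=1/q$. At that endpoint the supremum in (ii) was estimated from above and below in \cite{SU1} by two different densities of $A$.

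Our last result answers a question of Temlyakov, recorded in \cite[\S7]{SU2}. For $f\in F^s_{p,q}$ call a finite set $E\subset\sH$ \emph{greedy} if $\|P_{\{h\}}f\|_{F^s_{p,q}}\ge\|P_{\{h'\}}f\|_{F^s_{p,q}}$ whenever $h\in E$, $h'\notin E$.

\begin{theorem}\label{greedythm}
Let $1<p,q<\infty$ and $-1/p'<s<1/p$. Then the Haar basis is quasi-greedy in $F^s_{p,q}$; that is, $\|P_Ef\|_{F^s_{p,q}}\lc\|f\|_{F^s_{p,q}}$ for every $f$ and every greedy set $E$ of $f$.
\end{theorem}

The proof of Theorem \ref{multthm} starts from the Haar frame characterization of \cite{GSU2}, which we recall in \S\ref{prelim}. It turns $T_m$ into a family of weighted Hardy operators, one for each dyadic point. This reduction and the test functions are given in \S\ref{testsect}. In \S\ref{boundsect} the theorem is derived from two propositions, which are proved in \S\ref{lowersect} and \S\ref{uppersect}. The remaining results are proved in \S\ref{projsect} and \S\ref{greedysect}. In \S\ref{remarks} we add a deterministic test function for $p<q$ and list the cases not covered.

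\section{Preliminaries}\label{prelim}

We assume \eqref{range}, except in \S\ref{greedysect}, and write $\|f\|=\|f\|_{F^s_{p,q}}$. Since $\sH\subset F^s_{p,q}$ we have $\|m\|_\infty\le\|T_m\|$. For a sequence $a=(a_K)_{K\in\cD}$ put
\[
Ga=\Big(\sum_K|a_K|^q\one_K\Big)^{1/q},\qquad\|a\|_X=\|Ga\|_p ,
\]
with a supremum if $q=\infty$. As $p<q$,
\begin{equation}\label{lp}
\|a\|_X^p\le\sum_K|a_K|^p|K| .
\end{equation}

Let $\av fK$ be the mean of $f$ over $K$, and let
\[
c_K(f)=|K|^{-1}\langle f,h_K\rangle,\qquad\delta_Kf=\av fK-\av f{K-|K|},
\]
where $K-|K|$ is the left neighbor of $K$. We use two known facts. Both hold when $\max\{0,1/p-1,1/q-1\}<s<1$, and hence under \eqref{range}.

First, if $f\in L^r$ for some $1<r<\infty$, then
\begin{equation}\label{frame}
\|f\|\approx\Big(\sum_{K\in\cD_0}|\av fK|^p\Big)^{1/p}+\big\|(|K|^{-s}\delta_Kf)_{K\in\cD}\big\|_X ,
\end{equation}
where both sides may be infinite. This is \cite[Theorem 1.2]{GSU2}. The coefficients of the shifted Haar functions used there are the numbers $-\frac12\delta_Kf$, $|K|\le1/2$, attached to nearby intervals of comparable length. Such a change of intervals gives an equivalent quasi-norm, by the Fefferman-Stein inequality. If $K'$ is the right child of $K$, then $c_K(f)=-\frac12\delta_{K'}f$. Hence, for the same reason,
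\begin{equation}\label{af}
\|a(f)\|_X\lc\|f\|,\quad\text{where }\ a_K(f)=|K|^{-s}\big(|\delta_Kf|+|c_K(f)|+|c_{K-|K|}(f)|\big).
\end{equation}

Second, let $\varphi\in C_c^\infty(\rr)$ be fixed and let $y_K$ be the left endpoint of $K$. The atomic decomposition theorem (\cite{FJ}, \cite[\S1.5]{Tr06}) requires no moment conditions in our range. It gives, for finitely supported $a$,
\begin{equation}\label{atoms}
\Big\|\sum_Ka_K|K|^s\varphi\Big(\frac{\cdot-y_K}{|K|}\Big)\Big\|\lc_\varphi\|a\|_X .
\end{equation}

The next lemma contains two standard properties of Carleson sequences.

\begin{lemma}\label{carl}
(i) For $\cS\subset\cD$ we have $\sum_{K\in\cS}|a_K|^p|K|\le\|\one_\cS\|_\cC\|a\|_X^p$.

(ii) Let $v\ge0$ be supported on subintervals of $J\in\cD$, with $\sum_Kv_K|K|=M|J|>0$ and $\|v\|_\cC\le3M<\infty$. Then $\sum_Kv_K\one_K>M/2$ on a set of measure at least $|J|/24$.
\end{lemma}

\begin{proof}
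(i) Every $K$ with $|a_K|>t$ lies in $\{Ga>t\}$. Summing over the maximal such intervals gives $\sum_{K\in\cS,\,|a_K|>t}|K|\le\|\one_\cS\|_\cC\,|\{Ga>t\}|$. Now integrate against $pt^{p-1}dt$.

(ii) The function $V=\sum v_K\one_K$ has integral $M|J|$, and
\[
\int V^2\le2\sum_Kv_K\sum_{K'\subset K}v_{K'}|K'|\le6M^2|J| .
\]
The Paley-Zygmund inequality gives the claim.
\end{proof}

The map $(I,n)\mapsto I_n^+$ is a bijection from $\cD\times\bbN$ onto the set of $K\in\cD$ whose left endpoint is not an integer. We write $a_{I,n}$ for $a_{I_n^+}$. Sequences indexed by pairs $(I,n)$ are extended by zero to $\cD$. We shall use the following observation:
\begin{equation}\label{obs}
\text{if $I_n^+\subset J\in\cD$, then $I\subset J$ or $x_I$ is the left endpoint of $J$.}
\end{equation}
For given $J$, the second alternative holds for at most one $I$.

\section{Families of test functions}\label{testsect}

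Fix $I\in\cD$, and for $n\ge1$ abbreviate
\[
d_n(f)=\av f{I_n^+}-\av f{I_n^-}=\delta_{I_n^+}f,\qquad
e_n(f)=\tfrac12\big(c_{I_n^+}(f)-c_{I_n^-}(f)\big).
\]
Since $I^+_{n+1}$ is the left half of $I_n^+$ and $I^-_{n+1}$ is the right half of $I_n^-$,
\begin{equation}\label{means}
\av f{I_{n+1}^\pm}=\av f{I_n^\pm}\pm c_{I_n^\pm}(f).
\end{equation}
Hence
\begin{equation}\label{rec}
d_1(f)=-2c_I(f),\qquad d_{n+1}(f)=d_n(f)+c_{I_n^+}(f)+c_{I_n^-}(f).
\end{equation}
Define
\[
(Wf)_{I,\ell}=|I_\ell^+|^{-s}\big(d_\ell(T_mf)-\overline m_{\ell-1}(I)\,d_\ell(f)\big),\qquad \ell\ge1.
\]

\begin{lemma}\label{jump}
With $\overline m_n=\overline m_n(I)$ and $m_n^\pm=m(I_n^\pm)$,
\[
(Wf)_{I,\ell}=|I_\ell^+|^{-s}\sum_{1\le n<\ell}\big[(\overline m_{n-1}-\overline m_n)\,d_n(f)+(m_n^+-m_n^-)\,e_n(f)\big].
\]
\end{lemma}

\begin{proof}
We have $c_K(T_mf)=m(K)c_K(f)$. Thus \eqref{rec} gives $d_1(T_mf)=\overline m_0d_1(f)$ and
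\begin{align*}
d_{n+1}(T_mf)-d_n(T_mf)&=m_n^+c_{I_n^+}(f)+m_n^-c_{I_n^-}(f)\\
&=\overline m_n\big(d_{n+1}(f)-d_n(f)\big)+(m_n^+-m_n^-)e_n(f).
\end{align*}
Sum by parts.
\end{proof}

This suggests the positive operator
\[
(Ha)_{I,\ell}=\sum_{1\le n<\ell}2^{(\ell-n)s}\sigma_n(I)\,a_{I,n}.
\]
By Lemma \ref{jump} and the definition of $a(f)$ in \eqref{af},
\begin{equation}\label{WleH}
|(Wf)_{I,\ell}|\le(Ha(f))_{I,\ell}.
\end{equation}
On each single chain, $H$ can be realized exactly.

\begin{lemma}\label{test}
Let $\cF\subset\cD$ be finite, and let $a_{I,n}\ge0$ be finitely supported and vanish for $I\notin\cF$. There are $f_I\in C_c^\infty(\rr)$, $I\in\cF$, such that
\[
(Wf_I)_{I,\ell}=(Ha)_{I,\ell}\quad\text{for all }\ell\ge1,
\]
and $\|\sum_{I\in\cF}\eps_If_I\|\lc\|a\|_X$ for all signs $\eps_I=\pm1$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty((\frac12,1))$ with integral $1$, and put
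\[
\theta(y)=\eta(y)-\tfrac12\eta(y/2),\qquad \varphi(y)=\tfrac12(\theta(y)-\theta(-y)).
\]
Then $\int_0^t\theta$ equals $1$ for $t=1$ and vanishes for $0<t\le\frac12$ and for $t\ge2$. Choose also an even $\phi\in C_c^\infty((-1,1))$ with $\phi=1$ on $[-\frac12,\frac12]$ and $\int\phi=0$. Let
\[
\varphi_{I,n}(x)=\varphi\big((x-x_I)/|I_n^+|\big),\qquad\phi_{I,n}(x)=\phi\big((x-x_I)/|I_n^+|\big).
\]
The mean of $\varphi_{I,n}$ over $I_k^\pm$, $k\ge1$, is $\pm\frac12$ if $k=n$ and $0$ otherwise. The mean of $\phi_{I,n}$ over $I_k^\pm$ is $0$ if $k\le n$ and $1$ if $k>n$. By \eqref{means},
\[
d_k(\varphi_{I,n})=e_k(\phi_{I,n})=\one_{\{k=n\}},\qquad e_k(\varphi_{I,n})=d_k(\phi_{I,n})=0 .
\]
Pick unimodular $\omega_{I,n},\omega'_{I,n}$ such that $\omega_{I,n}(\overline m_{n-1}-\overline m_n)\ge0$ and $\omega'_{I,n}(m_n^+-m_n^-)\ge0$, and set
\[
f_I=\sum_na_{I,n}|I_n^+|^s\big(\omega_{I,n}\varphi_{I,n}+\omega'_{I,n}\phi_{I,n}\big).
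\]
The identity follows from Lemma \ref{jump}, and the norm bound from \eqref{atoms}.
\end{proof}

\section{Bounds for Haar multipliers}\label{boundsect}

Let $\Theta_N(I)$ be the best constant in the inequality
\[
\big\|\big(|I_\ell^+|^{1/q}(Ha)_{I,\ell}\big)_{1\le \ell\le N}\big\|_{\ell^q}\le\Theta_N(I)\,\big\|\big(|I_n^+|^{1/q}a_{I,n}\big)_{1\le n<N}\big\|_{\ell^q}.
\]
This is the norm on $\ell^q$ of the triangular matrix $(2^{(\ell-n)\gamma}\sigma_n(I))_{1\le n<\ell\le N}$. It is nondecreasing in $N$, and $\Theta_1(I)=0$. For $\la>0$ define the stopping depth
\[
N_\la(I)=\sup\{N\ge1:\Theta_N(I)\le\la\}\in\bbN\cup\{\infty\}.
\]
The norm of $T_m$ is governed by the function $2^{-N_\la}$ on $\cD$, where $2^{-\infty}=0$.

\begin{proposition}\label{lowerprop}
There is $c_1=c_1(p,q,s)>0$ such that $\|2^{-N_\la}\|_\cC>1$ implies $\|T_m\|\ge c_1\la$.
\end{proposition}

\begin{proposition}\label{upperprop}
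If $\|2^{-N_\la}\|_\cC\le C_0$, then $\|T_m\|\lc_{C_0}\la+\|m\|_\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{multthm}]
We may assume $m\ne0$. Note that $\sigma_n(I)\le4\|m\|_\infty$.

(i) Let $\Lambda_N(I)$ be defined like $\Lambda(I)$, but with the sum restricted to $n<N$. Row $\ell$ of the above matrix has $\ell^{q'}$ norm $2^{\ell\gamma}\Lambda_\ell(I)$. By H\"older's inequality and $\gamma>0$,
\[
2^{N\gamma}\Lambda_N(I)\le\Theta_N(I)\lc2^{N\gamma}\Lambda_N(I).
\]
Also $\Lambda(I)\le\Lambda_N(I)+C2^{-N\gamma}\|m\|_\infty$. We use that $\Theta_N(I)\le\la$ for all finite $N\le N_\la(I)$, and that $\Theta_{N+1}(I)>\la$ if $N=N_\la(I)<\infty$. This yields
\[
\la\,2^{-\gamma N_\la(I)}\lc\Lambda(I)\lc(\la+\|m\|_\infty)\,2^{-\gamma N_\la(I)} .
\]
If $\la=\|m\|_\infty+\|\Lambda^{1/\gamma}\|_\cC^\gamma$ is finite, the first inequality gives $\|2^{-N_\la}\|_\cC\lc1$, and Proposition \ref{upperprop} gives $\|T_m\|\lc\la$. If $\la=2\|T_m\|/c_1$ is finite, then $\|2^{-N_\la}\|_\cC\le1$ by Proposition \ref{lowerprop}. The second inequality then gives $\|\Lambda^{1/\gamma}\|^\gamma_\cC\lc\|T_m\|$.

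(ii) Now $1<q<\infty$. By Muckenhoupt's criterion \cite{Mu}, in its discrete form \cite{Be}, the norm on $\ell^q$ of a nonnegative matrix $(u_k\sigma_n)_{n\le k}$ lies between $B$ and $C_qB$, where
\[
B=\sup_r\Big(\sum_{k\ge r}u_k^q\Big)^{1/q}\Big(\sum_{n\le r}\sigma_n^{q'}\Big)^{1/q'}.
\]
With $k=\ell-1$ this reads
\[
B_N(I)\le\Theta_N(I)\le C_qB_N(I),\qquad B_N(I)=\max_{1\le r<N}(N-r)^{1/q}S_r(I).
\]
For finite $N\le N_\la(I)$ it follows that $r+(\la/S_r(I))^q\ge N$ for every $r\ge1$. If $N=N_\la(I)<\infty$, then $C_qB_{N+1}(I)>\la$, so $r+(\la/(C_qS_r(I)))^q<N+1$ for some $r$. Therefore
\[
w_\la\le2^{-N_\la}\le2w_{\la/C_q}.
\]
If $\|w_\la\|_\cC\le C_0$, then Proposition \ref{upperprop}, applied with $C_q\la$, gives $\|T_m\|\lc_{C_0}\la+\|m\|_\infty$. If $\la=2\|T_m\|/c_1$ is finite, then Proposition \ref{lowerprop} gives $\|w_\la\|_\cC\le1$.
\end{proof}

\section{Proof of Proposition \ref{lowerprop}}\label{lowersect}

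We may assume $\|T_m\|<\infty$. Put $L(I)=N_\la(I)+1$. By hypothesis there is a finite family $\cF\subset\cD$, on which $L$ is finite, such that
\[
M:=\|2^{-L}\one_\cF\|_\cC>\tfrac12 .
\]
The supremum defining $M$ is attained at some $J\in\cD$. Discarding the members of $\cF$ which are not contained in $J$ does not change $M$, and then $\sum_{I\in\cF}2^{-L(I)}|I|=M|J|$.

Let $I\in\cF$ and $L=L(I)$, so that $\Theta_L(I)>\la$. If $q<\infty$, we can choose $a_{I,n}\ge0$, $n<L$, with
\[
\sum_{n<L}a_{I,n}^q|I_n^+|\le|I_L^+|,\qquad\sum_{\ell\le L}(Ha)_{I,\ell}^q|I_\ell^+|=\la^q|I_L^+| .
\]
In this case put $v_{I,\ell}=\la^{-q}(Ha)^q_{I,\ell}$ for $\ell\le L$. If $q=\infty$, then, as $(Ha)_{I,\ell}$ is nondecreasing in $\ell$ for $a\ge 0$, we can choose $0\le a_{I,n}\le1$ with $(Ha)_{I,L}=\la$. In this case put $v_{I,L}=1$. All other entries of $a$ and $v$ are set to zero. H\"older's inequality on $J$ gives
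\begin{equation}\label{anorm}
\|a\|_X\le|J|^{1/p-1/q}\|Ga\|_q\le M^{1/q}|J|^{1/p}.
\end{equation}

In both cases $\sum_\ell v_{I,\ell}|I_\ell^+|=|I^+_{L(I)}|=2^{-L(I)}|I|$, so $\sum_Kv_K|K|=M|J|$. We claim that $\|v\|_\cC\le M+1\le3M$. Indeed, let $J'\in\cD$. The chains with $I\subset J'$ contribute at most $M|J'|$ to $\sum_{K\subset J'}v_K|K|$. By \eqref{obs} at most one further chain contributes. If it does, then $I^+_{L(I)}\subset J'$, so its contribution is at most $|J'|$.

Let $z$ be the restriction of $Ha$ to the finite set $\{(I,\ell):I\in\cF,\ \ell\le L(I)\}$. We have $Gz\ge\la(M/2)^{1/q}$ wherever $\sum v_K\one_K>M/2$. Hence Lemma \ref{carl}(ii) gives
\begin{equation}\label{znorm}
\|z\|_X\gc\la M^{1/q}|J|^{1/p}.
\end{equation}

To remove the interaction between different chains we average over signs, as in the usual extraction of the diagonal of an operator. Take $f_I$ from Lemma \ref{test} and put $f^\eps=\sum_{I\in\cF}\eps_If_I$ with independent random signs. Let $z^\eps$ be the restriction of $Wf^\eps$ to the same finite set of pairs. By \eqref{frame},
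\[
\|z^\eps\|_X\lc(\|T_m\|+\|m\|_\infty)\|f^\eps\|\lc\|T_m\|\,\|a\|_X .
\]
Since $W$ is linear, $\bbE[\eps_Iz^\eps_{I,\ell}]=(Wf_I)_{I,\ell}=z_{I,\ell}$. Consequently, for every $x$,
\[
Gz(x)\le\bbE\,Gz^\eps(x)\lc\big(\bbE\,(Gz^\eps(x))^p\big)^{1/p}.
\]
The first inequality uses $q\ge1$. The second is H\"older's inequality if $p\ge1$, and Kahane's inequality for Rademacher sums in $\ell^q$ if $p<1$. Integrating, we get $\|z\|_X\lc\|T_m\|\|a\|_X$. Together with \eqref{anorm} and \eqref{znorm} this gives $\la\lc\|T_m\|$. \qed

\section{Proof of Proposition \ref{upperprop}}\label{uppersect}

Constants in this section may depend on $C_0$. Write
\[
(H'a)_{I,\ell}=(Ha)_{I,\ell}\one_{\{\ell\le N_\la(I)\}},\qquad H''=H-H'.
\]
We estimate $H'$ through $L^q$ and $H''$ through $L^p$. A splitting of this kind, at a fixed depth given by the logarithm of the number of frequencies, was used in \cite{SU1}. The proof of the first lemma is the stopping argument of Burkholder-Gundy \cite{BG} and Lenglart \cite{Le}.

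\begin{lemma}\label{head}
For $a\ge0$ we have $\|H'a\|_X\lc\la\|a\|_X$.
\end{lemma}

\begin{proof}
If $q=\infty$, then $G(H'a)\le\la\,Ga$ pointwise, since $I_\ell^+\subset I_n^+$ for $n<\ell$. Let $q<\infty$. By the definition of $N_\la$ we have $\|G(H'b)\|_q\le\la\|Gb\|_q$ for every $b\ge0$.

For $t>0$ put $\Omega=\{Ga>t\}$. Let $b_K=a_K$ if $K\not\subset\Omega$, and $b_K=0$ otherwise. If $K\not\subset\Omega$, then evaluating $Ga$ at a point of $K\setminus\Omega$ gives $\sum_{K'\supset K}a_{K'}^q\le t^q$. Hence $Gb\le\min\{Ga,t\}$.

If $x\in I_\ell^+\setminus\Omega$, then $I_n^+\not\subset\Omega$ for all $n<\ell$. Thus $G(H'a)=G(H'b)$ outside $\Omega$, and
\[
|\{G(H'a)>\la t\}|\le|\{Ga>t\}|+t^{-q}\int\min\{Ga,t\}^q .
\]
Integration against $pt^{p-1}dt$ yields $\la^{-p}\|H'a\|_X^p\le(2+\frac p{q-p})\|a\|_X^p$.
\end{proof}

\begin{lemma}\label{tail}
For $a\ge0$ we have $\|H''a\|_X\lc(\la+\|m\|_\infty)\|a\|_X$.
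\end{lemma}

\begin{proof}
Let $\cS=\{I_n^+:I\in\cD,\ n\ge N_\la(I)\}$. By \eqref{obs} and the hypothesis, $\|\one_\cS\|_\cC\le2C_0+2$. For $\ell>N=N_\la(I)$ we have
\[
(Ha)_{I,\ell}=2^{(\ell-N)s}(H'a)_{I,N}+\sum_{N\le n<\ell}2^{(\ell-n)s}\sigma_n(I)a_{I,n}.
\]
With $g=H'a+4\|m\|_\infty a$ this implies
\[
|I_\ell^+|^{1/p}(H''a)_{I,\ell}\le\sum_{N\le n<\ell}2^{-(\ell-n)(1/p-s)}|I_n^+|^{1/p}g_{I,n}.
\]
Since $s<1/p$, convolution with $(2^{-k(1/p-s)})_{k\ge0}$ is bounded on $\ell^p$, also for $p<1$. By \eqref{lp} and Lemma \ref{carl}(i),
\[
\|H''a\|_X^p\lc\sum_{K\in\cS}g_K^p|K|\lc\|g\|_X^p .
\]
Now apply Lemma \ref{head}.
\end{proof}

Let $f\in F^s_{p,q}$. We bound the right-hand side of \eqref{frame} for $T_mf$. The first term is $\lc\|m\|_\infty\|f\|$. By \eqref{WleH},
\[
|I_\ell^+|^{-s}|\delta_{I_\ell^+}T_mf|\le\|m\|_\infty a_{I,\ell}(f)+(Ha(f))_{I,\ell}.
\]
So the intervals $I_\ell^+$ contribute $\lc(\la+\|m\|_\infty)\|f\|$, by the two lemmas and \eqref{af}.

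The remaining intervals are $K_{\mu,k}=[\mu,\mu+2^{-k})$ with $\mu\in\bbZ$, $k\ge0$. Their indicator function on $\cD$ has Carleson norm $2$. As in \eqref{rec}, if $K'$ is the left child of $K$, then $\delta_{K'}=\delta_K+c_K+c_{K-|K|}$. Hence
\begin{align*}
|K_{\mu,k}|^{1/p-s}|\delta_{K_{\mu,k}}T_mf|\le\|m\|_\infty\Big[&2^{-k(1/p-s)}\big(|\av f{K_{\mu,0}}|+|\av f{K_{\mu-1,0}}|\big)\\
&+\sum_{j<k}2^{-(k-j)(1/p-s)}|K_{\mu,j}|^{1/p}a_{K_{\mu,j}}(f)\Big].
\end{align*}
Take $p$-th powers and sum over $\mu$ and $k$. By \eqref{lp}, Lemma \ref{carl}(i), \eqref{frame} and \eqref{af}, these intervals contribute $\lc\|m\|_\infty\|f\|$. \qed

\section{Proofs of Theorem \ref{projthm} and Corollary \ref{freqcor}}\label{projsect}

\begin{proof}[Proof of Theorem \ref{projthm}]
Let $m=\one_E$. Then $\|m\|_\infty=1$ and $\sigma_n(I)\in\{0\}\cup[\frac12,2]$. Let $n(I)\in\bbN\cup\{\infty\}$ be the least $n$ with $\sigma_n(I)\ne0$.

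If $I\in\partial E$, then $\sigma_1(I)\ge1$. Conversely, suppose $n=n(I)<\infty$. Then $m(I_k^\pm)=m(I)$ for $k<n$, while $m(I_n^+)$ or $m(I_n^-)$ differs from $m(I)$. So one of the intervals $I_{n-1}^\pm$ lies in $\partial E$. A given $K$ arises in this way from at most three intervals $I$, because $x_I$ is the center or an endpoint of $K$. Therefore
\begin{equation}\label{bdry}
\tfrac12\|\one_{\partial E}\|_\cC\le\|2^{-n(\cdot)}\|_\cC\le\tfrac32\|\one_{\partial E}\|_\cC .
\end{equation}
If $\gamma>0$, then $\Lambda(I)^{1/\gamma}\approx2^{-n(I)}$, and (i) follows from Theorem \ref{multthm}(i).

Let $\gamma=0$. On $\partial E$ we have $w_\la\ge2^{-1-\la^q}$. Thus $\|w_\la\|_\cC\le1$ implies $\kappa(E)\le1+2^{1+\la^q}$, which gives the lower bound in (ii).

For the upper bound let $r\ge n(I)$ and $t=r-n(I)+1$. Then $S_r(I)\le2t^{1/q'}$, and so
\[
r+(\la/S_r(I))^q\ge n(I)-1+t+(\la/2)^qt^{1-q}\ge n(I)-1+\la/2 .
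\]
By \eqref{bdry}, $\|w_\la\|_\cC\le3\kappa(E)2^{-\la/2}$. Take $\la=2\log_2(3\kappa(E))$.
\end{proof}

\begin{lemma}\label{levels}
Let $b=(b_j)_{j\in\bbZ}$ vanish for $j<0$, with $\|b\|_\infty\le2\|m\|_\infty$.

(i) If $\sigma_n(I)\le2(|b_{i+n}|+|b_{i+n-1}|)$ for all $i\ge0$, $I\in\cD_i$ and $n\ge1$, then $\|T_m\|\lc\|m\|_\infty+\|b\|_Y$.

(ii) If $\sigma_n(I)\ge|b_{i+n}|$ for all $i\ge 0$, $n\ge1$ and $I\in\cD_i$ with $I\subset[0,1)$, then $\|b\|_Y\lc\|T_m\|$.
\end{lemma}

\begin{proof}
We use that $\|w\|_\cC\le\sum_i\sup_{I\in\cD_i}w(I)$.

Let $\gamma>0$ and $u=1/\gamma$. Then $u>q'$, because $s<1$. In case (i), $\Lambda(I)^{q'}\lc\sum_{n\ge0}2^{-n\gamma q'}|b_{i+n}|^{q'}$ for $I\in\cD_i$. Young's inequality in $\ell^{u/q'}$ gives $\|\Lambda^u\|_\cC\lc\|b\|_u^u$. In case (ii), $\Lambda(I)\ge2^{-\gamma}|b_{i+1}|$ for $I\subset[0,1)$, so $\sum_{j\ge1}|b_j|^u\lc\|\Lambda^u\|_\cC$. Both claims follow from Theorem \ref{multthm}(i).

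Let $\gamma=0$, and put $\beta_N(i)=(\sum_{i\le j<i+N}|b_j|^{q'})^{1/q'}$.

(i) Let $B$ satisfy \eqref{Ydef}. Let $\nu(i)\in\bbN\cup\{\infty\}$ be the least $N$ with $\beta_{2N}(i)>2BN^{-1/q}$. Since $\beta_{2N}(i)\le\beta_N(i)+\beta_N(i+N)$, at most $2^N$ integers $i$ have $\nu(i)=N$. If $I\in\cD_i$, $1\le N<\nu(i)$ and $r<2N$, then
\[
S_r(I)\le4\beta_{2N}(i)\le8BN^{-1/q}.
\]
With $\la=16B$ we get $r+(\la/S_r(I))^q\ge2N$ for all $r\ge 1$. Thus $w_\la(I)\le4^{1-\nu(i)}$, and $\|w_\la\|_\cC\le\sum_{N\ge1}2^N4^{1-N}=4$. Apply Theorem \ref{multthm}(ii) with $C_0=4$.

(ii) Assume $0<\|T_m\|<\infty$, and choose $\la\lc\|T_m\|$ with $\|w_\la\|_\cC\le1$. Taking $J=[0,1)$ gives
\begin{equation}\label{count}
\sum_{i\ge1}2^{-r-(\la/\beta_r(i))^q}\le1\quad\text{for every }r\ge1 .
\end{equation}
Suppose that $N\ge14$, and that $\beta_N(i)>t>0$ for at least $2^{N-1}$ integers $i$. Put $r=\lceil N/2\rceil$. Then $\beta_r(i)>t/2$ for at least $2^{N-2}$ integers $i$. At most $r$ of these are nonpositive, so at least $2^{N-3}$ are positive. By \eqref{count},
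\[
(2\la/t)^q\ge N-3-r\ge N/4,
\]
whence $t\le8\la N^{-1/q}$. For $N<14$ we have $\beta_N(i)\le14\|b\|_\infty N^{-1/q}$. So \eqref{Ydef} holds with $B=9\la+14\|b\|_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freqcor}]
In (i), $\sigma_n(I)=|m_{i+n}-m_{i+n-1}|$ for $I\in\cD_i$, and both parts of Lemma \ref{levels} apply.

In (ii) take $b=\one_A$, and note that $\|b\|_Y\ge1$. Every nonempty $E$ in the supremum satisfies the hypothesis of Lemma \ref{levels}(i). The intervals $I_n^+$ and $I_n^-$ are adjacent, so exactly one of them has even index $\mu$. Hence $E_A$ satisfies the hypothesis of Lemma \ref{levels}(ii).
\end{proof}

\section{Proof of Theorem \ref{greedythm}}\label{greedysect}

We compare thresholding in the Haar basis with thresholding in a smooth wavelet basis. The use of weak type coefficient bounds to control greedy projections goes back to the work on $BV$ in \cite{CDPX,BDKPW}.

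Let $\psi_{j,\mu}$, $j\ge-1$, be a sufficiently smooth Daubechies system, indexed and scaled like the Haar system. Put $I_{-1,\mu}=[\mu,\mu+1)$ and
\[
\xi_{j,\mu}(f)=2^{j(s-1/p+1)}\langle f,h_{j,\mu}\rangle,\qquad\zeta_{j,\mu}(f)=2^{j(s-1/p+1)}\langle f,\psi_{j,\mu}\rangle .
\]
The wavelet isomorphism theorem \cite[Theorem 1.64]{Tr06} gives
\[
\|f\|_{F^s_{p,q}}\approx\|\zeta(f)\|_Z,\qquad\|\zeta\|_Z:=\Big\|\Big(\sum_{j,\mu}|2^{j/p}\zeta_{j,\mu}|^q\one_{I_{j,\mu}}\Big)^{1/q}\Big\|_p .
\]
For $1<t<\infty$ the number $s_t=s-1/p+1/t$ satisfies $-1/t'<s_t<1/t$. By the same theorem and by \cite[Theorem 2.9]{Tr10}, both $f\mapsto\zeta(f)$ and $f\mapsto\xi(f)$ are isomorphisms of $B^{s_t}_{t,t}$ onto $\ell^t$. The change of basis $U:\xi(f)\mapsto\zeta(f)$ is therefore an isomorphism of $\ell^t$ for all $1<t<\infty$. By real interpolation it is also an isomorphism of the Lorentz spaces $\ell^{p,1}$ and $\ell^{p,\infty}$.

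For a finite index set $\Gamma$, summing geometric series as in \cite{Te} gives
\[
\Big(\sum_\Gamma2^{jq/p}\one_{I_{j,\mu}}\Big)^{1/q}\approx\Big(\sum_\Gamma2^j\one_{I_{j,\mu}}\Big)^{1/p}
\]
pointwise. Hence $\|\one_\Gamma\|_Z\approx(\#\Gamma)^{1/p}$. By monotonicity and the triangle inequality,
\begin{equation}\label{lorentz}
\|\zeta\|_{\ell^{p,\infty}}\lc\|\zeta\|_Z\lc\int_0^\infty\big(\#\{|\zeta|>t\}\big)^{1/p}dt\approx\|\zeta\|_{\ell^{p,1}}.
\end{equation}
It follows that $\|\xi(f)\|_{\ell^{p,\infty}}\lc\|f\|_{F^s_{p,q}}\lc\|\xi(f)\|_{\ell^{p,1}}$. In particular, $\|P_{\{h_{j,\mu}\}}f\|_{F^s_{p,q}}\approx|\xi_{j,\mu}(f)|$.

Now let $\|f\|_{F^s_{p,q}}=1$, $\xi=\xi(f)$ and $\zeta=U\xi$. Let $E$ be a greedy set; we may assume $P_Ef\notin\{0,f\}$. Then there is $\tau>0$ such that $|\xi|\gc\tau$ on $E$ and $|\xi|\lc\tau$ off $E$. With $\Gamma=\{|\zeta|>\tau\}$ define
\[
v=U(\xi\one_E)-\zeta\one_\Gamma=\zeta\one_{\Gamma^c}-U(\xi\one_{E^c}).
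\]
Fix $1<p_0<p<p_1<\infty$. Both $\xi$ and $\zeta$ have $\ell^{p,\infty}$ norm $\lc1$. So the first expression for $v$ gives $\|v\|_{p_0}^{p_0}\lc\tau^{p_0-p}$, and the second gives $\|v\|_{p_1}^{p_1}\lc\tau^{p_1-p}$. By Chebyshev's inequality and \eqref{lorentz},
\[
\|v\|_Z\lc\frac1\tau\int_0^\infty\min\big\{(\tau/t)^{p_0/p},(\tau/t)^{p_1/p}\big\}\,dt\lc1 .
\]
Finally,
\[
\|P_Ef\|_{F^s_{p,q}}\approx\|U(\xi\one_E)\|_Z\le\|\zeta\one_\Gamma\|_Z+\|v\|_Z\lc1 .\eqno\qed
\]

\section{Concluding remarks}\label{remarks}

\subsection{\it A deterministic test function for $p<q$}
The operators in our theorems are arbitrary, but the test functions in \S\ref{lowersect} are explicit only up to a choice of signs. For the projections of \cite{SU2} no signs are needed. This supplies, for $s>1/q$, the test functions asked for in \cite[\S7]{SU2}.

Assume \eqref{range} with $s>1/q$. Let $A\subset\bbN$ be finite, nonempty and $R$-separated, let $E=\{h_{j,\mu}:j\in A,\ 0\le\mu<2^j\}$, and put
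\[
f(x)=\one_{[0,1]}(x)\sum_{j\in A}2^{-js}\sin(2^{j+1}\pi x).
\]
For $K\in\cD_k$ we have $|K|^{-s}|\delta_Kf|\lc\sum_{j\in A}2^{(k-j)s}\min\{1,2^{j-k}\}$, and $\delta_Kf=0$ unless $K\subset[0,2]$. By \eqref{frame} and Young's inequality, $\|f\|\lc(\#A)^{1/q}$.

Let $j\in A$ and $I\in\cD_j$, $I\subset[0,1)$. The terms of $f$ with index larger than $j$ do not contribute to $c_I(f)$, and we find
\[
c_I(f)=2^{-js}\big(2/\pi+O(2^{-R(1-s)})\big).
\]
If $R$ is large, \eqref{rec} then gives $|\delta_{I_\ell^+}P_Ef|\ge2^{-js}$ for all $\ell\ge1$.

Choose $L$ with $2^{L-1}\le\#A<2^L$, and let $v$ be the indicator of the family of all $I_L^+$ with $I$ as above. By \eqref{obs}, Lemma \ref{carl}(ii) applies with $J=[0,1)$ and $M=2^{-L}\#A\ge\frac12$. So these intervals cover a set of measure at least $1/24$. By \eqref{frame},
\[
\|P_Ef\|\gc2^{Ls}\gc(\#A)^{s-1/q}\|f\| .
\]

\subsection{\it Cases not covered}
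For $1<p,q<\infty$ and $-1/p'<s<1/p$, Theorem \ref{multthm} and the known unconditional range together describe all bounded Haar multipliers. We have not treated the range $1/p-1<s\le1/q-1$ with $q\le1$, the limiting cases $s=1/p-1$ and $(s,q)=(0,\infty)$, or Haar systems in several variables.

\begin{thebibliography}{99}

\bibitem{BDKPW} P. Bechler, R. DeVore, A. Kamont, G. Petrova, P. Wojtaszczyk, \emph{Greedy wavelet projections are bounded on BV}, Trans. Amer. Math. Soc. 359 (2007), 619--635.

\bibitem{Be} G. Bennett, \emph{Some elementary inequalities, III}, Quart. J. Math. Oxford (2) 42 (1991), 149--174.

\bibitem{BG} D. L. Burkholder, R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. 124 (1970), 249--304.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, H. Xu, \emph{Nonlinear approximation and the space $BV(\rr^2)$}, Amer. J. Math. 121 (1999), 587--628.

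\bibitem{FJ} M. Frazier, B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GSU1} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{The Haar system as a Schauder basis in spaces of Hardy-Sobolev type}, J. Fourier Anal. Appl. 24 (2018), 1319--1339.

\bibitem{GSU2} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{Haar frame characterizations of Besov-Sobolev spaces and optimal embeddings into their dyadic counterparts}, J. Fourier Anal. Appl. 29 (2023); arXiv:2209.02630.

\bibitem{GSU3} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{A sufficient condition for Haar multipliers in Triebel-Lizorkin spaces}, arXiv:2301.11906.

\bibitem{Le} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. 44 (1972), 31--38.

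\bibitem{SU1} A. Seeger, T. Ullrich, \emph{Haar projection numbers and failure of unconditional convergence in Sobolev spaces}, Math. Z. 285 (2017), 91--119.

\bibitem{SU2} A. Seeger, T. Ullrich, \emph{Lower bounds for Haar projections: Deterministic examples}, Constr. Approx. 46 (2017), 227--242.

\bibitem{Te} V. N. Temlyakov, \emph{The best $m$-term approximation and greedy algorithms}, Adv. Comput. Math. 8 (1998), 249--265.

\bibitem{Tr06} H. Triebel, \emph{Theory of function spaces III}, Birkh\"auser, Basel, 2006.

\bibitem{Tr10} H. Triebel, \emph{Bases in function spaces, sampling, discrepancy, numerical integration}, EMS Tracts in Mathematics 11, European Mathematical Society, Z\"urich, 2010.

\end{thebibliography}

\end{document}
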